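# Two Tori Separate Real from Complex Arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler found two arrangements of four transversal planes in $\mathbb R^4$ that have the same intersection lattice, although their complements have non-isomorphic cohomology algebras. We prove this without determining the cohomology of the non-complex example. The proof consists of two observations:

- (a) for a complex arrangement in $\mathbb C^2$, the restriction of $H^1$ of the complement to any pair of tori has rank at most $3$;
- (b) for Ziegler's non-complex arrangement, the restriction to two coordinate tori has rank $4$.

The same tori handle ungraded isomorphisms, arrangements of more than four planes, and fundamental groups.

## 1. Introduction

Let $\mathcal B=\{H_1,\dots,H_n\}$, with $n\ge2$, be a *2-arrangement* in $\mathbb R^4$, that is, a set of two-dimensional linear subspaces any two of which meet only in $0$. Write $C_{\mathcal B}=\mathbb R^4\setminus\bigcup\mathcal B$ for its *complement*. The *intersection lattice* consists of $\mathbb R^4$, the $n$ planes and $\{0\}$, so it is always the lattice of the uniform matroid $U_{2,n}$. We call $\mathcal B$ *complex* if its planes are complex lines in $\mathbb C^2=\mathbb R^4$.

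For complex hyperplane arrangements, the lattice determines the cohomology algebra of the complement, by Orlik & Solomon [OS]. For 2-arrangements it determines the cohomology groups, by Goresky & MacPherson [GM]. Ziegler discovered that it does not determine the multiplication.

**Theorem 1.1.** [Z, Thms. 1.2 and 2.3] *The matroid $U_{2,4}$ is realized by 2-arrangements $\mathcal B$ and $\mathcal B'$ in $\mathbb R^4$ for which the algebras $H^*(C_{\mathcal B};\mathbb Z)$ and $H^*(C_{\mathcal B'};\mathbb Z)$ are not isomorphic. The same holds with rational coefficients.*

The earlier proofs known to us first find a presentation and then compute an invariant from it. Ziegler starts with the presentation supplied up to signs by [GM] and Björner & Ziegler [BZ]. He determines the signs with differential forms, and then computes the rank of a bilinear form on the quadratic relations. The presentation can also be obtained from Alexander duality and the formula for cup products in terms of linking numbers. Matei & Suciu take this route and separate the algebras by their resonance varieties [MS2, Ex. 6.3]. Dimca, Papadima & Suciu [DPS1, Ex. 8.1] study the resonance varieties of $\mathcal B'$ from a presentation of the fundamental group.

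The proof below needs no presentation, no duality theorem, and not even the Betti numbers of $C_{\mathcal B'}$. Beyond naturality and homotopy invariance, it uses only the Künneth formula for the product of a circle with a wedge of circles [H, Sect. 3.2].

The example is Ziegler's, and so is the use of the product structure of the complex complement. Subspaces of $H^1$ on which the cup product vanishes are a familiar invariant; see [DPS1] and [DPS2, Sect. 6]. Evaluating cup products on the tori around the components of a link is classical. What we add is the rank count on two such tori, which replaces both steps of the earlier proofs.

Section 2 contains the whole proof for graded algebras, which is the form in which [Z] proves the theorem. Section 3 removes the grading and allows more planes. Section 4 treats fundamental groups and the connection with linking coefficients.

Throughout, cohomology has coefficients in $R$, where $R$ is $\mathbb Z$ or a field of characteristic different from $2$.

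## 2. The example

We use complex coordinates $(w,z)$ on $\mathbb R^4$.

**Example 2.1.** [Z, Ex. 2.2] The planes of the two arrangements are the zero sets of the following functions:

$$\mathcal B:\quad w,\ \ z,\ \ z-w,\ \ z-2w;\qquad\qquad \mathcal B':\quad w,\ \ z,\ \ z-w,\ \ z-2\overline w .$$

In both cases the ratio $|z|/|w|$ takes the constant values $\infty,0,1,2$ on the four planes, away from the origin. Hence the planes meet pairwise only in $0$, and both arrangements realize $U_{2,4}$. For the same reason the complements contain the tori

$$T_1=\{|w|=1,\ |z|=\tfrac12\},\qquad T_2=\{|w|=1,\ |z|=3\}.$$

For a continuous map $f:X\to\mathbb C^*$, let $[f]\in H^1(X)$ be the pull-back of the standard generator of $H^1(\mathbb C^*)$. Then $[\overline f]=-[f]$, and $[cf]=[f]$ for every constant $c\neq0$. Moreover,

$$[f+g]=[f]\qquad\text{if } |g|<|f| \text{ on } X, \tag{1}$$

because $f+sg$, $0\le s\le1$, is then a homotopy of maps to $\mathbb C^*$.

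A submodule $V\subseteq H^1(X)$ is *isotropic* if $xy=0$ for all $x,y\in V$.

**Theorem 2.2.** *The graded algebra $H^*(C_{\mathcal B})$ has the property*

$$H^1=V+Rt\quad\text{for some isotropic submodule $V$ and some class $t$,} \tag{$*$}$$

*while $H^*(C_{\mathcal B'})$ does not. In particular, the two graded $R$-algebras are not isomorphic.*

**Proof.** The map $(w,z)\mapsto(w,z/w)$ is a homeomorphism from $C_{\mathcal B}$ to $\mathbb C^*\times(\mathbb C\setminus\{0,1,2\})$. The second factor is homotopy equivalent to a wedge of circles, so its $H^1$ pulls back to an isotropic submodule $V$. The Künneth formula gives $(*)$ with $t=[w]$.

For $\mathcal B'$, consider the restriction map

$$\rho=(\rho_1,\rho_2):\ H^1(C_{\mathcal B'})\longrightarrow H^1(T_1)\oplus H^1(T_2).$$

Each $H^1(T_i)$ has the basis $[w],[z]$. By (1), the class of a defining function on a torus is the class of its larger term:

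$$\begin{array}{c|cc}
 & \text{on } T_1 & \text{on } T_2\\ \hline
{[w]} & [w] & [w]\\
{[z]} & [z] & [z]\\
{[z-w]} & [w] & [z]\\
{[z-2\overline w]} & -[w] & [z]
\end{array} \tag{2}$$

The four rows are linearly independent. Indeed, in a relation with coefficients $c_1,\dots,c_4$, the term $[w]$ on $T_2$ gives $c_1=0$, and the term $[z]$ on $T_1$ gives $c_2=0$. What remains is $c_3-c_4=c_3+c_4=0$, so $c_3=c_4=0$. Thus the image of $\rho$ has rank $4$.

On a torus we have $(a[w]+b[z])(c[w]+d[z])=(ad-bc)[w][z]$, and $[w][z]$ is a basis of $H^2$. So two classes with zero product are linearly dependent. If $V\subseteq H^1(C_{\mathcal B'})$ is isotropic, then $\rho_1(V)$ and $\rho_2(V)$ therefore have rank at most $1$. For any class $t$, it follows that

$$\rho(V+Rt)\ \subseteq\ \bigl(\rho_1(V)\oplus\rho_2(V)\bigr)+R\rho(t)$$

has rank at most $3$. Hence $V+Rt\ne H^1(C_{\mathcal B'})$. $\square$

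## 3. Cohomology of larger 2-arrangements

Let $\mathcal B'$ now be any 2-arrangement of $n\ge4$ planes in $\mathbb R^4$. After a real linear change of coordinates, $H_1=\{w=0\}$ and $H_2=\{z=0\}$. By transversality, every other plane is then a graph $H_a=\{z=g_a(w)\}$ with $g_a\in GL_2(\mathbb R)$.

**Theorem 3.1.** *Suppose that $\det g_3>0>\det g_4$, and let $\mathcal B$ be any complex arrangement in $\mathbb C^2$. Then $A=H^*(C_{\mathcal B})$ and $A'=H^*(C_{\mathcal B'})$ are not isomorphic, even as ungraded $R$-algebras.*

**Proof.** Choose $r_1,r_2$ with $0<r_1<|g_a(w)|<r_2$ for all $a\ge3$ and all $|w|=1$. The tori $T_i=\{|w|=1,\ |z|=r_i\}$ lie in $C_{\mathcal B'}$. Within $GL_2(\mathbb R)$ we can join $g_3$ to the identity and $g_4$ to complex conjugation. So the classes of $w$, $z$, $z-g_3(w)$, $z-g_4(w)$ restrict exactly as in (2), and the rank count of Theorem 2.2 shows that $A'$ fails $(*)$.

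In suitable complex coordinates, $(w,z)\mapsto(w,z/w)$ identifies $C_{\mathcal B}$ with the product of $\mathbb C^*$ and a finitely punctured plane. Hence $A$ is generated by $A^1=V+Rt$ with $V$ isotropic, and $x^2=0$ for all $x\in A^1$.

Suppose that $\varphi:A\to A'$ is an isomorphism of ungraded algebras. For $x\in A^1$, the element $\varphi(x)$ has square zero, so its component of degree $0$ vanishes. Let $\psi(x)$ be its component of degree $1$. The degree $2$ component of $\varphi(xy)$ is then $\psi(x)\psi(y)$, so $\psi(V)$ is isotropic.

The algebra $A'$ is spanned by $1$, the elements $\varphi(x)$ with $x\in A^1$, and products of two or more such elements. These products have no component of degree $1$. Hence $A'^1=\psi(A^1)=\psi(V)+R\psi(t)$. Thus $A'$ satisfies $(*)$, a contradiction. $\square$

With $g_3(w)=w$ and $g_4(w)=2\overline w$, this gives Theorem 1.1 for ungraded algebras as well.

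## 4. Fundamental groups and linking coefficients

In [Z], the next statement is deduced from the cohomology algebras after showing that both complements are aspherical. The tori give it directly.

**Corollary 4.1.** [Z, Cor. 5.1] *For the arrangements of Example 2.1, $\pi_1(C_{\mathcal B})\not\cong\pi_1(C_{\mathcal B'})$.*

**Proof.** We have $\pi_1(C_{\mathcal B})=\mathbb Z\times F_3$, where $F_3$ is free of rank $3$. An abelian subgroup projects to a cyclic subgroup of $F_3$. So any two abelian subgroups together span a subgroup of rank at most $3$ in the abelianization.

On the other hand, dualizing $\rho$ over $\mathbb Q$ shows that $H_1(T_1;\mathbb Q)\oplus H_1(T_2;\mathbb Q)\to H_1(C_{\mathcal B'};\mathbb Q)$ has rank $4$. Join the tori to a base point. The images of their fundamental groups are then two abelian subgroups of $\pi_1(C_{\mathcal B'})$ that span a subgroup of rank $4$ in the abelianization. $\square$

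We close by noting that the hypotheses of Theorem 3.1 are sharp. This remark quotes the known presentation of the algebra, and nothing above depends on it.

The planes cut $S^3$ in a link of great circles. Once these are oriented, their linking numbers are $l_{ab}=\pm1$, and

$$H^*(C_{\mathcal B'};\mathbb Z)\ \cong\ \Lambda^*\mathbb Z^n\big/\bigl(l_{ab}e_ae_b+l_{bc}e_be_c+l_{ca}e_ce_a:\ a<b<c\bigr), \tag{3}$$

see [MS1, Sect. 2]. The *linking coefficient* $l_{ab}l_{bc}l_{ca}$ of a triple does not depend on the orientations of the circles [VD]. In the coordinates of Section 3, the coefficient of $H_1,H_2,H_a$ is the sign of $\det g_a$, up to a common sign fixed by the orientation of $\mathbb R^4$.

If the linking coefficients are not all equal, then some two triples with two planes in common have different coefficients, since one can pass between any two triples by exchanging one plane at a time. So Theorem 3.1 applies after renumbering. If they all equal $\epsilon$, orient the circles so that $l_{1a}=\epsilon$ for all $a>1$. Then every $l_{ab}$ equals $\epsilon$, and (3) is the algebra of $n$ complex lines. Thus two tori detect every 2-arrangement in $\mathbb R^4$ whose cohomology algebra differs from the complex one.

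Finally, the signs in (3) disappear modulo $2$, so fields of characteristic $2$ have to be excluded.

## References

[BZ] A. Björner & G. M. Ziegler: *Combinatorial stratification of complex arrangements,* J. Amer. Math. Soc. **5** (1992), 105–149.

[DPS1] A. Dimca, Ş. Papadima & A. I. Suciu: *Topology and geometry of cohomology jump loci,* Duke Math. J. **148** (2009), 405–457; arXiv:0902.1250.

[DPS2] A. Dimca, Ş. Papadima & A. I. Suciu: *Quasi-Kähler groups, 3-manifold groups, and formality,* Math. Z. **268** (2011), 169–186; arXiv:0810.2158.

[GM] M. Goresky & R. MacPherson: *Stratified Morse Theory,* Springer 1988.

[H] A. Hatcher: *Algebraic Topology,* Cambridge University Press 2002.

[MS1] D. Matei & A. I. Suciu: *Homotopy types of complements of 2-arrangements in $\mathbb R^4$,* Topology **39** (2000), 61–88; arXiv:math/9712251.

[MS2] D. Matei & A. I. Suciu: *Cohomology rings and nilpotent quotients of real and complex arrangements,* Adv. Stud. Pure Math. **27** (2000), 185–215; arXiv:math/9812087.

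[OS] P. Orlik & L. Solomon: *Combinatorics and topology of complements of hyperplanes,* Invent. Math. **56** (1980), 167–189.

[VD] O. Ya. Viro & Yu. V. Drobotukhina: *Configurations of skew lines,* Leningrad Math. J. **1** (1990), 1027–1050.

[Z] G. M. Ziegler: *On the difference between real and complex arrangements,* Math. Z. **212** (1993), 1–11; arXiv:alg-geom/9202005.
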